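# The critical period for minimality of dark solitons on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laire, Gravejat and Smets proved that a planar dark soliton minimizes the Gross–Pitaevskii energy at fixed momentum on a cylinder up to an unspecified critical period. We compute this period exactly for all sufficiently slow and all sufficiently fast solitons. It is the Kuznetsov–Turitsyn instability period, and the soliton remains the unique minimizer at that period. We prove the corresponding local statement for every speed. We also characterize, in every dimension, the compact cross-sections on which all dark solitons are minimizers. The proofs use a calibration, a fourth-order expansion, and a sharp mass bound for periodic KP-I waves.

## 1. Introduction

Consider the problem of minimizing
$$\int \tfrac12|\nabla\psi|^2+\tfrac14(1-|\psi|^2)^2$$
on $\mathbb R\times(\mathbb R/L\mathbb Z)$, with the momentum per unit period $[P](\psi)=p\in\mathbb R/\pi\mathbb Z$ fixed and nonzero. By conjugation we may take $0<p\le\pi/2$. The best one-dimensional competitor is the dark soliton of speed $c_p\in[0,\sqrt2)$. Here $c_{\pi/2}=0$, and $c_p\to\sqrt2$ as $p\to0$. Uniqueness is always meant up to translation and constant phase.

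**Known results.** De Laire, Gravejat and Smets [1] proved that there is $L_p\in(0,\infty)$ such that the soliton is a minimizer exactly when $L\le L_p$, and the only one when $L<L_p$. Their argument gives no value for $L_p$ and leaves uniqueness at $L=L_p$ open. Minimizers exist for all $L$ [2]; see also Mariş–Mur [3].

Linear theory (Kuznetsov–Turitsyn [4]; see also Rousset–Tzvetkov [5]) singles out the period
$$L_*(c)=2\sqrt2\,\pi\Big(\sqrt{4-2c^2+c^4}-1-\tfrac{c^2}2\Big)^{-1/2}.$$
Gravejat and Parmeshwar [6] recently constructed the waves of fixed speed that bifurcate at this period, and asked how the variational and linear thresholds are related. For $c=0$, Aftalion and Nguyen [7] proved that the linear threshold is sharp for minimization and mountain-pass problems in symmetry classes. To my knowledge, $L_p$ was not known for any moving soliton.

**New results.**

**Theorem 1.** *There are $L_0>2\sqrt2\pi$ and $L_1<\infty$ with the following property. If $L\le L_0$ or $L\ge L_1$, then for every $p$ the dark soliton is a minimizer if and only if $L\le L_*(c_p)$, and in that case it is the unique minimizer. In particular,*
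$$L_p=L_*(c_p)\quad\text{for all $p$ near $0$ and all $p$ near $\pi/2$,}$$
*and for these $p$ there is no two-dimensional minimizer at $L=L_p$.*

**Theorem 2.** *Let $M$ be a compact connected Riemannian manifold of any dimension, with first positive Laplace eigenvalue $\lambda_1$. All dark solitons minimize the energy at fixed momentum on $\mathbb R\times M$ if and only if $\lambda_1\ge\frac12$. In that case they are the unique minimizers.*

**Theorem 3.** *For every $p$, the dark soliton is a local minimizer on the cylinder if and only if $L\le L_*(c_p)$. It is then a strict local minimizer modulo symmetries, including at $L=L_*(c_p)$.*

Thus $2\sqrt2\pi\le L_p\le L_*(c_p)$ for all $p$. I do not prove $L_p=L_*(c_p)$ on the remaining compact range of intermediate momenta, and $L_0,L_1$ are not explicit. Theorem 3 shows that a counterexample there could not be a small perturbation of the soliton.

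Equality of the two thresholds depends on the cross-section: it fails for every moving soliton on a hexagonal torus (§4.4). On the circle it is delicate, because the quartic coefficient that decides the matter vanishes in the KP-I limit $c\to\sqrt2$. For KP-I itself, the local problem at the critical speed was treated by Yamazaki [8]. The global input we need is Theorem 5, which says that Zaitsev's explicit waves have least mass among KP-I waves of the same speed and period.

## 2. Normalization and quoted facts

Divide $x$ by $\sqrt2$ and rescale the circle to $\mathbb T=\mathbb R/2\pi\mathbb Z$. The symbol $\int$ denotes integration along $\mathbb R$ and *averaging* over the cross-section. Up to a constant factor, the energy is
$$E_K(\psi)=\int|\psi_x|^2+K|\nabla_y\psi|^2+\eta^2,\qquad \eta=1-|\psi|^2,$$
with $K=8\pi^2/L^2$ on $\mathbb T$, and $K=2$ on $M$. We use the distance
$$d(\psi,\tilde\psi)=\|\nabla(\psi-\tilde\psi)\|_2+\|\eta-\tilde\eta\|_2+\|(\psi-\tilde\psi)\operatorname{sech}x\|_2 .$$

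Write $\psi=\psi_0(x)+w$, where $\psi_0$ is the average in $y$. With $\langle z,z'\rangle=\operatorname{Re}z\overline{z'}$, the momentum $\mathcal P=2[P]\in\mathbb R/2\pi\mathbb Z$ is
$$\mathcal P(\psi)=\lim_{R\to\infty}\Big(\int_{-R}^R\langle i\psi_0',\psi_0\rangle+[\arg\psi_0]_{-R}^R\Big)+\int\langle iw_x,w\rangle .$$
On $\mathbb R\times\mathbb T$, for $v\in H^1$ and $\vartheta'\in L^2(\mathbb R)$,
$$\mathcal P(\psi+v)=\mathcal P(\psi)+\int\langle 2i\psi_x+iv_x,v\rangle,\qquad \mathcal P(e^{i\vartheta(x)}\psi)=\mathcal P(\psi)+\int\vartheta'\eta. \tag{1}$$
In particular $\mathcal P=\int\eta\theta_x$ if $\psi=|\psi|e^{i\theta}$ with $|\psi|$ bounded above and away from zero.

For $b=c/\sqrt2\in[0,1)$ and $a=\sqrt{1-b^2}$, the soliton, its momentum and its energy are
$$u_b=b+ia\tanh(ax),\qquad q_b=2(\arccos b-ab),\qquad \mathcal E(q_b)=\tfrac83a^3 .$$
Since $\mathcal E'(q_b)=2b$, the function $\mathcal E$ is concave on $[0,\pi]$. Put $S(b)=\mathcal E(q_b)-2bq_b$. The period $L_*$ corresponds to the strictly decreasing function
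$$K_*(b)=2\sqrt{1-b^2+b^4}-1-b^2,$$
which is the positive root of $K^2+(4-2a^2)K=3a^4$.

We quote three facts.

* **(F1)** On $\mathbb R$, $u_b$ is the unique minimizer with momentum $q_b$ [1, Proposition 1].
* **(F2)** On $\mathbb R\times\mathbb T$, minimizers exist, are smooth, and solve
$$\psi_{xx}+K\psi_{yy}+2i\beta\psi_x+2\eta\psi=0 \tag{2}$$
for some $\beta\in\mathbb R$ [2, Theorem 1]. The minimal energy is $2$-Lipschitz in $\mathcal P$ [1, Lemma 2]. As $2\beta$ is the Lagrange multiplier, $|\beta|\le1$.
* **(F3)** On $\mathbb R\times\mathbb T$, a minimizing sequence with nonzero momentum has a subsequence that converges, after translations, to a minimizer [2, §2.2].

In (F3), weak convergence and convergence of the energies give convergence for $d$. It suffices that the momenta converge to the prescribed value, since they can be corrected by a distant bump of vanishing energy, as in [1, §3.1].

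## 3. A calibration: proof of Theorem 2

Assume $K\lambda_1\ge1$, and let $\mathcal P(\psi)=q\in(0,\pi]$. Set
$$r(x)=|\psi_0(x)|,\qquad \sigma(x)=\|w(x,\cdot)\|_{L^2(M)}.$$
The Poincaré and Jensen inequalities give
$$E_K(\psi)\ge\int_{\mathbb R}|\psi_0'|^2+\|w_x\|^2+\sigma^2+(1-r^2-\sigma^2)^2. \tag{3}$$
In particular $(r,\sigma)\to(1,0)$ at $\pm\infty$.

We use elliptic coordinates, as in the classical separation of the Garnier system. With $d_\pm=\sqrt{(r\pm1)^2+\sigma^2}$, put
$$\xi=\tfrac12(d_++d_-)\ge1,\qquad \zeta=\tfrac12(d_+-d_-)\in[0,1],\qquad X=\xi^2-1,\qquad Z=1-\zeta^2 .$$
Then $r=\xi\zeta$, $\sigma^2=XZ$ and $1-r^2-\sigma^2=Z-X$. Where $Z>0$ we have $|\nabla_{r,\sigma}\zeta|^2=Z/(X+Z)$, so
$$r'^2+\sigma'^2\ge (X+Z)\zeta'^2/Z. \tag{4}$$

We calibrate with the speed $\beta=\min_{\mathbb R}\zeta$. If $\beta=1$, then $w=0$ and (F1) applies, so assume $\beta<1$.

If $\beta>0$, then $\psi_0=re^{i\theta}$ with $r\geq\beta$. The real number $\int(1-r^2)\theta'+\int\langle iw_x,w\rangle$ equals $q$ modulo $2\pi$, so its modulus is at least $q$. Since $w\perp iw$ in $L^2(M)$,
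$$\|w_x\|^2\ge\sigma'^2+\langle iw_x,w\rangle_{L^2(M)}^2/\sigma^2$$
where $\sigma>0$. Completing squares in (3) gives
$$E_K(\psi)-2\beta q\ge\int_{\mathbb R} r'^2+\sigma'^2+U,$$
where
$$U=(1-r^2-\sigma^2)^2+\sigma^2-\beta^2\Big(\frac{(1-r^2)^2}{r^2}+\sigma^2\Big).$$
If $\beta=0$, the same holds with all terms containing $\beta$ omitted.

Direct substitution gives
$$(1-r^2-\sigma^2)^2+\sigma^2=\frac{X^3+Z^3}{X+Z},\qquad \frac{(1-r^2)^2}{r^2}+\sigma^2=\frac{X^3/\xi^2+Z^3/\zeta^2}{X+Z}.$$
So $U$ is a sum of two nonnegative terms, and (4) yields
$$r'^2+\sigma'^2+U\ge 2|\zeta'|(1-\zeta^2)\sqrt{1-\beta^2/\zeta^2}+\frac{X^3(1-\beta^2/\xi^2)}{X+Z}.$$
The fractions are read as $0$ when $X=Z=0$.

The function $\zeta$ goes from $1$ to $\beta$ and back. Hence the first term has integral at least
$$4\int_\beta^1(1-\zeta^2)\sqrt{1-\beta^2/\zeta^2}\,d\zeta .$$
This number is $S(\beta)$, because every inequality above is an equality for $u_\beta$. By concavity,
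$$E_K(\psi)\ge S(\beta)+2\beta q\ge\mathcal E(q).$$
Equality forces $X\equiv0$, hence $w=0$, and (F1) identifies $\psi$.

Conversely, let $K\lambda_1<1$ and let $Y$ be a real normalized first eigenfunction. Then $u_0+\varepsilon Y\operatorname{sech}x$ has momentum $\pi$ and energy $\frac83+2(K\lambda_1-1)\varepsilon^2+O(\varepsilon^4)$. So $u_0$ is not a minimizer. ∎

## 4. The local problem at every speed

From now on the cross-section is $\mathbb T$, except in §4.4. The next proposition contains Theorem 3.

**Proposition 4.** *Let $0\le b<1$.*

1. *If $K<K_*(b)$, then $u_b$ is not a local minimizer.*
2. *There is $\delta>0$ such that, if $b'\in[0,1)$, $|b'-b|<\delta$, $K\ge K_*(b')$, $d(\psi,u_b)<\delta$ and $\mathcal P(\psi)=q_{b'}$, then $E_K(\psi)\ge\mathcal E(q_{b'})$. Equality holds only for $u_{b'}$, up to symmetries.*
3. *If $b>0$ and $K=K_*(b)$, there are $y$-dependent solutions $\psi_k\to u_b$ of (2) with $\beta_k\to b$ and $\mathcal P(\psi_k)>q_b$.*

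### 4.1 The second variation

Let $b>0$ and $K=K_*(b)$. Define $m$ and $n$ by
$$K=3a^2m,\qquad n=\frac{m(1+m)}{1-3m}.$$
The equation for $K_*$ gives $a^2=4m/((1-m)(1+3m))$, $0<m<\frac13$, and $2b\sqrt n=a(1+m)$.

Put $z=ax$, $s=\operatorname{sech}z$, $t=\tanh z$, and write $\psi=b+a(\sqrt n\,g+if)$ with $f,g$ real. For localized perturbations of $(f,g)=(t,0)$, integrating in $z$, we have $\mathcal P-q_b=-2a^2\sqrt n\int gf_z$. The normalized action $F=a^{-3}(E_K-2b\mathcal P-S(b))$ is
$$F=\int\big(1-f^2-f_z-(1+m)g-ng^2\big)^2+n(g_z^2-2f_zg^2)+3m(f_y^2+ng_y^2). \tag{5}$$

Let $B=\partial_z+2t$ and $(f,g)=(t+\varphi,\chi)$. On the $j$-th Fourier mode in $y$, the quadratic part of $F$ is
$$Q_j(\varphi,\chi)=\int_{\mathbb R}(B\varphi+(1+m)\chi)^2+n(\chi_z^2-2s^2\chi^2)+3mj^2(\varphi^2+n\chi^2).$$

Expanding in Legendre polynomials of $t$ gives
$$\int\chi_z^2-2s^2\chi^2\ge-\Big(\int s^2\chi\Big)^2, \tag{6}$$
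with equality only on $\operatorname{span}\{1,t\}$. So $Q_0\ge0$ under the linearized constraint $\int s^2\chi=0$. Its null space there is two-dimensional and is generated by the symmetries.

For $j\ge1$, note that $\ker B=\mathbb Rs^2$. The operator
$$\ell=BB^*=-\partial_z^2+4-2s^2$$
has spectrum $\{3\}\cup[4,\infty)$ and ground state $s=B(st)$. The component of $\varphi$ along $s^2$ contributes a separate positive term to $Q_j$. For $\varphi\perp s^2$, put $\nu=B\varphi$ and $X=(1+m)\chi$. Then
$$Q_j=\|\nu+X\|^2+\langle X,A_jX\rangle+\langle\nu,C_j\nu\rangle, \tag{7}$$
where
$$A_j=\omega(\ell-4+3mj^2),\qquad C_j=\frac{3mj^2}{\ell},\qquad \omega=\frac m{(1+m)(1-3m)}.$$
In the spectral representation of $\ell$ this is a $2\times2$ form. For $j=1$ its determinant is
$$A_1+C_1+A_1C_1=\omega(\ell-3)(\ell-1+6m)/\ell .$$
Hence $Q_1\ge0$, with null space spanned by $(-st,s)$, and $Q_j>0$ for $j\ge2$.

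For $b=0$ we write $\psi=g+if$ instead. Then $Q_j=\int(B\varphi)^2+\chi_z^2-2s^2\chi^2+j^2(\varphi^2+\chi^2)$. The same conclusions hold, with null vector $(0,s)$.

Lowering $K$ turns the null vector, multiplied by $\cos y$, into a negative direction tangent to the constraint. This proves part 1.

### 4.2 Reduction to the null space

Write $u=u_b$. We use the chart $\psi=e^{i\vartheta(x)}(u+v)$, where

* $\vartheta'\in L^2(\mathbb R)$, and $\vartheta$ is affine on $[-1,1]$;
* $v\in H^1$, and its average $v_0$ satisfies $\langle v_0,iu\rangle=0$ for $|x|\ge1$.

The Hilbert norm is $(|\vartheta(0)|^2+\|\vartheta'\|_2^2+\|v\|_{H^1}^2)^{1/2}$. If $d(\psi,u)$ is small, taking $\vartheta=\arg(\psi_0/u)$ for $|x|\ge1$ gives small coordinates. By (1) and the embeddings $H^1\subset L^4\cap L^\infty_xL^2_y$, both $E_K$ and $\mathcal P$ are continuous polynomials in the chart.

For a tangent vector $w=v+i\vartheta u$, the norm is equivalent to $\|\nabla w\|_2+\|\langle u,w\rangle\|_2+\|sw\|_2$. Compactly supported vectors are dense, so the formulas of §4.1 give the Hessian $Q$ in the chart.

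The form $Q+C\|sw\|_2^2$ is coercive for large $C$. Indeed, it controls $\|sw\|_2$, the $y$-derivatives, $\chi_z$, and $\rho=B\varphi+(1+m)\chi$. The function $\sigma=2t\varphi+(1+m)\chi$ is a multiple of $\langle u,w\rangle$ and satisfies
$$B\sigma=2t\rho+2s^2\varphi+(1+m)\chi_z,\qquad \|B\sigma\|_2^2=\int\sigma_z^2+(4-6s^2)\sigma^2 .$$
So $\sigma$ and $\varphi_z=\rho-\sigma$ are controlled too. For $b=0$, omit $\chi$ from $\rho$ and $\sigma$. Since $w\mapsto sw\in L^2$ is compact, $Q$ is Fredholm.

We remove the symmetries with the slice
$$\Sigma=\{\vartheta(0)=0,\ \operatorname{Im}v_0(0)=0\}.$$
These two functionals are independent on $\operatorname{span}\{iu,u'\}$. By Brouwer's theorem, a small translation and phase shift bring any nearby $\psi$ into $\Sigma$. The slice contains all nearby functions with the symmetry $\psi(-x,y)=\overline{\psi(x,y)}$.

On $\Sigma\cap\ker d\mathcal P$, the form $Q$ is nonnegative. Its kernel consists of the null vector of $Q_1$ times $\varepsilon_1\cos y+\varepsilon_2\sin y$, and it is coercive on the complement.

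Fix $(b',K)$ near $(b,K_*(b))$ and small kernel coordinates $(\varepsilon_1,\varepsilon_2)$. By the implicit function theorem, $E_K$ has a unique minimizer near $u$ on $\Sigma\cap\{\mathcal P=q_{b'}\}$ with these coordinates. For $\varepsilon_1=\varepsilon_2=0$ it is $u_{b'}$. The minimum is analytic and, by invariance under $y$-translations, depends only on $e=\varepsilon_1^2+\varepsilon_2^2$. It therefore has the form
$$\mathcal E(q_{b'})+e\,\Lambda(b',K)+e^2\,\mathcal T(e,b',K). \tag{8}$$
By §4.1, $\Lambda(b',K_*(b'))=0$ and $\partial_K\Lambda>0$. We prove below that
$$T:=a^{-3}\mathcal T(0,b,K_*(b))>0. \tag{9}$$

Part 2 follows from (8) and (9) for $K=K_*(b')$, and then for larger $K$ by monotonicity.

For part 3, keep $K=K_*(b)$ and let $b'\uparrow b$. Then $\Lambda<0$, so (8) has a local minimum at some $e>0$ tending to $0$. By uniqueness, the corresponding function has the symmetry above. By symmetric criticality it solves (2), with multiplier tending to $b$. Its momentum is $q_{b'}>q_b$.

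### 4.3 Proof of (9)

Let $b>0$. The number $T$ is the minimum of the $\varepsilon^4$-coefficient of $F$ over second-order corrections compatible with the constraint. Only the modes $1$ and $\cos2y$ are forced, so we take
$$f=t-\varepsilon st\cos y+\frac{\varepsilon^2}2\sum_{j=0,2}f_j\cos jy,\qquad g=\varepsilon s\cos y+\frac{\varepsilon^2}2\sum_{j=0,2}g_j\cos jy .$$
By density we may assume that $f_j,g_j$ decay exponentially. By (5), the coefficient is $\Phi_0/4+\Phi_2/8$, where
$$\begin{aligned}\Phi_j=\int&\big(Bf_j+(1+m)g_j+s^2t^2+ns^2\big)^2-4ms^2tf_j+4mns^2g_j\\&+n\big(g_j'^2-2s^2g_j^2+4s(st)'g_j-2s^2f_j'\big)+3mj^2(f_j^2+ng_j^2).\end{aligned}$$
The constraint $\int gf_z=0$ becomes $\int s^2g_0=\frac23$.

Substitute $f_j=s^2t+\varphi$ and $g_j=-s^2+\chi$. We use
$$B(s^2t)=s^4,\qquad B^*s^2=4s^2t,\qquad \int s^4=\tfrac43,\qquad \int s^6=\tfrac{16}{15},\qquad m(1+m)=n(1-3m).$$
This gives
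$$\Phi_j=c_j+2\int\big(k_js^2B\varphi+r_js^2\chi\big)+Q_j(\varphi,\chi),$$
with
$$\begin{gathered}c_j=\tfrac43(n-m)^2-\tfrac{16}{15}m-\tfrac{16}3n(1+m)+j^2\big(\tfrac45m+4mn\big),\\ k_j=\tfrac14(2n-6m+3mj^2),\qquad r_j=n(2+6m-3mj^2).\end{gathered}$$

*Mode $0$.* The constraint is now $\int s^2\chi=2$. Completing the square in $B\varphi+(1+m)\chi$ and using (6),
$$\begin{aligned}\Phi_0&\ge c_0-\tfrac43k_0^2-4(1+m)k_0+4r_0-4n\\&=n^2-2mn-\tfrac53m^2-\tfrac{16}{15}m+\tfrac83n.\end{aligned} \tag{10}$$

*Mode $2$.* Here $r_2=2m(1+m)$ and
$$k:=k_2=\frac{n+3m}2=\frac{2m(1-2m)}{1-3m}.$$
In the variables of (7), the linear term is $2\langle s^2,k\nu+2mX\rangle$. Therefore $\Phi_2\ge c_2-\langle s^2,G(\ell)s^2\rangle$, where
$$G=\frac{(k-2m)^2+A_2k^2+4m^2C_2}{A_2+C_2+A_2C_2}.$$

We claim that $G\le k^2$ for $\ell\ge3$. The claim is equivalent to $(k-2m)^2\le C_2\big(k^2(1+A_2)-4m^2\big)$, that is, to
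$$m^2\le12m\omega\Big[(1-2m)^2-\frac{(1-3m)^2(2-7m)}{\ell}\Big].$$
The bracket is at least $(1-2m)^2/3$. So the right side is at least $4m^2(1-2m)/(1+m)\ge m^2$, which proves the claim. Hence
$$\Phi_2\ge c_2-\tfrac43k^2=n^2+6mn-\tfrac53m^2+\tfrac{32}{15}m-\tfrac{16}3n. \tag{11}$$

Combining (10) and (11), and using $n>m$,
$$8T\ge3n^2+2mn-5m^2=(n-m)(3n+5m)>0 .$$

For $b=0$, take $f=t+\varepsilon^2\varphi$ and $g=\varepsilon s\cos y+\varepsilon^2\chi$, with $\int s^2\chi=0$. The $\varepsilon^4$-coefficient is
$$\int|\nabla\varphi|^2-2s^2\varphi^2+|\nabla\chi|^2-2s^2\chi^2+(2t\varphi+s^2\cos^2y)^2 .$$
Its minimum is attained with $\chi=0$ and $\varphi$ odd in $z$. The first two terms then have nonnegative integral by (6). The last square cannot vanish identically, since $s^2/t\notin L^2_{\rm loc}$. Thus $T>0$, and Proposition 4 is proved. ∎

### 4.4 Other cross-sections

Suppose $M$ has a real first eigenfunction $Y$ with $\int_MY^3\ne0$. The hexagonal flat torus is an example, with $Y$ the sum of three cosines whose wave vectors add up to zero.

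Let $0<b<1$ and $K\lambda_1=K_*(b)$. Take $(f,g)=(t-\varepsilon stY,\varepsilon sY)$, and restore the momentum by a $y$-independent correction of size $O(\varepsilon^2)$. The analogue of (5) gives
$$F=\pi\big(\tfrac m4+mn+\tfrac n2\big)\varepsilon^3\int_MY^3+O(\varepsilon^4).$$
This is negative for one sign of $\varepsilon$. So $u_b$ is not a minimizer at this $K$, nor at slightly larger $K$, and the two thresholds differ.

## 5. A sharp mass bound for KP-I

Consider the KP-I travelling wave equation on $\mathbb R\times\mathbb T$:
$$V_{zzzz}-4\mu V_{zz}-3V_{yy}+6(V^2)_{zz}=0,\quad\text{that is,}\quad \widehat V=\frac{6\xi^2}{\xi^4+4\mu\xi^2+3j^2}\,\widehat{V^2}. \tag{12}$$
For $\mu\ge1$, let $\alpha_\mu=\big(2\mu-\sqrt{4\mu^2-3}\big)^{1/2}\in(0,1]$. Zaitsev's solution [9] is
$$V=\partial_z^2\log\big(\cosh\alpha_\mu z+\varepsilon\cos y\big),\qquad \varepsilon^2=1-\alpha_\mu^4. \tag{13}$$

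**Theorem 5.** *Let $\mu\ge1$. Every nonzero real solution $V\in H^2$ of (12) satisfies*
$$\int V^2\ge\frac{\alpha_\mu^3}3+\frac1{\alpha_\mu},$$
*and (13) attains equality. In particular $\int V^2\ge\frac43$, with strict inequality if $\mu>1$.*

The proof uses Zakharov's Lax pair for the Boussinesq equation. Its use for KP-I travelling waves is inspired by the work of Liu, Wei and Yang [10] in the plane.

*Proof.* **Step 1: decay.** Iterating (12) gives $V\in H^k$ for all $k$. Shifting the contour in $\xi$ shows that the kernels of the multipliers in (12) are $O(e^{-\delta|z|})$, uniformly in $j$. So $v(z)=\|V(z,\cdot)\|_2$ satisfies
$$v\le Ce^{-\delta|\cdot|}*(\epsilon v),\qquad \epsilon(z)=\|V(z,\cdot)\|_\infty\to0 .$$
It follows that $v$ decays exponentially. By interpolation, so do all derivatives of $V$.

Setting $\xi=0$ in (12) shows that $2\alpha:=\int_{\mathbb R}V\,dz$ is independent of $y$, and that
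$$\int V^2=\tfrac43\mu\alpha .$$
In particular $\alpha>0$. Since $4\mu\alpha_\mu^2=\alpha_\mu^4+3$, and since (13) has $\alpha=\alpha_\mu$, it suffices to prove $\alpha\ge\alpha_\mu$.

**Step 2: Bloch solutions.** The function $W=\int_{-\infty}^zV_y$ decays exponentially, and $3W_y=V_{zzz}+12VV_z-4\mu V_z$. Together with $W_z=V_y$, this is the compatibility condition of
$$\phi_{zzz}+(3V-\mu)\phi_z+\tfrac32(V_z-iW)\phi=\lambda\phi,\qquad \phi_y=i(\phi_{zz}+2V\phi). \tag{14}$$
So for each $\lambda\in\mathbb C$, the joint solutions on $\mathbb R^2$ form a three-dimensional space, on which the shift $y\mapsto y+2\pi$ acts.

Represent the shift by its matrix on the data $(\phi,\phi_z,\phi_{zz})$ at a point $(z,y)$. These matrices are all conjugate, and they converge exponentially as $z\to\pm\infty$ to the matrix for $V=0$. Their eigenvalues are therefore $e^{2\pi i\zeta_k^2}$, where $\zeta_1,\zeta_2,\zeta_3$ are the roots of $\zeta^3-\mu\zeta=\lambda$.

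Call two roots *resonant* if $j=\zeta_k^2-\zeta_l^2\in\mathbb Z$. Their difference $\Delta$ satisfies $3(\zeta_k+\zeta_l)^2+\Delta^2=4\mu$, so resonance implies
$$\Delta^4-4\mu\Delta^2+3j^2=0. \tag{15}$$
The set $\mathcal R$ of those $\zeta$ that resonate with another root of the same cubic is discrete.

For $\zeta\notin\mathcal R$, the eigenvalue $e^{2\pi i\zeta^2}$ is simple, and its eigenline converges exponentially to $\mathbb C(1,\zeta,\zeta^2)$. The corresponding solution thus satisfies
$$\phi_\zeta\sim c_\pm e^{\zeta z+i\zeta^2y}\quad(z\to\pm\infty),\qquad c_\pm\ne0 .$$
The function $D(\zeta)=c_+/c_-$ is holomorphic and nonzero off $\mathcal R$. Moreover,
$$D(\zeta_1)D(\zeta_2)D(\zeta_3)=1,\qquad D(\zeta)\,\overline{D(-\bar\zeta)}=1. \tag{16}$$
The first identity is the constancy of the Wronskian. For the second, let $\tilde\phi=\overline{\phi_{-\bar\zeta}}$. The product $\tilde\phi\phi_\zeta$ is periodic in $y$, so by the second equation in (14) the average of $\tilde\phi\,\partial_z\phi_\zeta-\phi_\zeta\partial_z\tilde\phi$ is independent of $z$.

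**Step 3: $D$ is rational.** Near $\zeta_0\in\mathcal R$, the product of the two eigenvalue gaps is at least $c|\zeta-\zeta_0|^N$ for some $N$. The formula for the spectral projection gives
$$|\partial_z\phi_\zeta/\phi_\zeta-\zeta|\le Ce^{-\delta|z|}|\zeta-\zeta_0|^{-N}\qquad\text{for }|z|\ge R:=C\big|\log|\zeta-\zeta_0|\big| .$$
Across $[-R,R]$, the size of the data changes by a factor at most $e^{CR}$. Hence $|D|\le C|\zeta-\zeta_0|^{-C}$, and $D$ is meromorphic on $\mathbb C$.

Call $\zeta$ *dominant* if its real part strictly exceeds those of the other two roots. For dominant $\zeta\notin\mathcal R$, with $c_-=1$ and $y=0$,
$$\phi_\zeta(z)=e^{\zeta z}-\int_{-\infty}^z\mathcal G(z-z')\big[3V\partial_z\phi_\zeta+\tfrac32(V_z-iW)\phi_\zeta\big](z')\,dz' .$$
Here $\mathcal G(z)=\sum_ke^{\zeta_kz}/(3\zeta_k^2-\mu)$, extended by continuity at double roots. Gronwall's inequality shows that $D$ is bounded near every dominant point, so it has no pole there.

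For large dominant $\zeta$ and $z\ge0$, we have $e^{-\zeta z}\mathcal G=O(|\zeta|^{-2})$ and $e^{-\zeta z}\mathcal G'=O(|\zeta|^{-1})$, uniformly. The integral equation then gives
$$D(\zeta)=1-2\alpha/\zeta+O(|\zeta|^{-2}).$$
By (16), $D\to1$ also along the root of smallest real part, and then along the middle root. These three cases cover a dense set. So $D$ is rational with $D(\infty)=1$.

Let $\operatorname{ord}\zeta$ be the order of $D$ at $\zeta$, positive for zeros. We have shown
$$2\alpha=\sum_\zeta\zeta\operatorname{ord}\zeta,\qquad \operatorname{ord}(-\bar\zeta)=-\operatorname{ord}\zeta,\qquad \operatorname{ord}\zeta\ge0\ \text{ if $\zeta$ is dominant}. \tag{17}$$

**Step 4: counting.** Let $\kappa(\lambda)$ be the real part of the contribution to this sum from the distinct roots belonging to $\lambda$. Then $\kappa(-\bar\lambda)=\kappa(\lambda)$. Call $\lambda$ *active* if one of its roots has nonzero order.

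We claim that, for active $\lambda$, $\kappa(\lambda)\ge\operatorname{Re}\Delta>0$ for some solution $\Delta$ of (15).

Suppose first that the roots are simple. Then their real parts are distinct. Otherwise $3(\zeta_k+\zeta_l)^2+\Delta^2=4\mu$, with $\Delta$ imaginary, would make two roots complex conjugate and the third real and nonzero. Their squares would have distinct imaginary parts, which excludes resonance.

Order the roots by decreasing real part, with orders $o_1,o_2,o_3$. By (16) and (17), $o_1+o_2+o_3=0$ and $o_1\ge0\ge o_3$. So
$$\kappa=o_1\operatorname{Re}(\zeta_1-\zeta_2)+|o_3|\operatorname{Re}(\zeta_2-\zeta_3).$$
Any two roots of nonzero order resonate with each other, because both lie in $\mathcal R$ and resonance is an equivalence relation on three elements. The claim follows in this case.

If $\zeta_0$ is a double root, then $\zeta_0=\pm\sqrt{\mu/3}$ and the simple root is $-2\zeta_0$. In the local coordinate $\zeta-\zeta_0$, (16) gives $2\operatorname{ord}\zeta_0+2\operatorname{ord}(-2\zeta_0)=0$. So the two roots resonate, and (17) gives $\kappa\ge3|\zeta_0|$. This proves the claim.

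Every solution of (15) with positive real part satisfies $\operatorname{Re}\Delta\ge\alpha_\mu$. Indeed, $\alpha_\mu$ is the least positive real solution, and the nonreal ones have $(\operatorname{Re}\Delta)^2\ge\operatorname{Re}\Delta^2=2\mu$.

Since $\alpha>0$, some $\lambda$ is active. If $\lambda\notin i\mathbb R$, then
$$2\alpha\ge\kappa(\lambda)+\kappa(-\bar\lambda)\ge2\alpha_\mu.$$
If $\lambda\in i\mathbb R$, the roots have the form $\pm\gamma+i\gamma'$ and $-2i\gamma'$, with $\gamma>0$. Resonance forces $\gamma'=0$. The roots are then $\sqrt\mu,0,-\sqrt\mu$, and (17) gives $2\alpha\ge2\sqrt\mu\ge2\alpha_\mu$. ∎

## 6. Fast solitons

**Proposition 6.** *For $b$ close to $1$ and $K=K_*(b)$, $u_b$ is the unique minimizer with momentum $q_b$.*

*Proof.* Put $h=a^2\to0$ and $q=q_b$. Then
$$K\sim\tfrac34h^2,\qquad q\sim\tfrac43h^{3/2},\qquad \mathcal E(q)=2q-\big(\tfrac35+o(1)\big)hq. \tag{18}$$
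In this section $\nabla=(\partial_x,\sqrt K\partial_y)$, and $\Delta$ and $\operatorname{div}$ are defined accordingly.

**Step 1: a fixed point equation.** We use convolution equations in the manner of Béthuel–Gravejat–Saut [11]. A nonvanishing solution $\psi=\sqrt\rho\,e^{i\theta}$ of (2), with $\rho=1-\eta$ and $|\beta|\le1$, satisfies
$$(4-\Delta)\eta-4\beta\theta_x=G,\qquad \Delta\theta-\beta\eta_x=\operatorname{div}J,$$
where
$$G=\frac{|\nabla\eta|^2}{2\rho}+2\rho|\nabla\theta|^2+4\eta^2-4\beta\eta\theta_x,\qquad J=\eta\nabla\theta .$$
Let $i\Xi$ be the symbol of $\nabla$, and $\mathcal D=|\Xi|^4+4(1-\beta^2)\Xi_1^2+4\Xi_2^2$. Then
$$\hat\eta=\frac{|\Xi|^2\hat G+4\beta\Xi_1\,\Xi\cdot\hat J}{\mathcal D},\qquad \widehat{\nabla\theta}=\frac{\Xi\,(\beta\Xi_1\hat\eta+\Xi\cdot\hat J)}{|\Xi|^2}.$$

Set $z=\sqrt h\,x$, so that $\Xi=(\sqrt h\,\xi,\sqrt Kj)$. Define
$$1-\beta^2=\mu h,\qquad U(z,y)=h^{-1}(\eta,\nabla\theta,\nabla\eta)\in\mathbb R^5,\qquad \mathcal N(U)=h^{-2}(G,J).$$
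The equations take the form
$$U=\mathcal M_{h,\mu}\,\mathcal N(U). \tag{19}$$
Here $\mathcal N$ is quadratic in $U$ with coefficients analytic in $hU$, and $\mathcal M_{h,\mu}$ is a matrix Fourier multiplier.

The quantity $\mathcal D/|\Xi|^2$ dominates each of $|\Xi|^2$, $4\mu h$ and $4|\Xi_2|$. Also $|\Xi|^3/\mathcal D\le1+|\Xi|^2/\mathcal D$. Therefore
$$|\mathcal M_{h,\mu}(\xi,j)|\le C\Big(h+\frac1{\mu+\xi^2+|j|}\Big). \tag{20}$$

Let $\beta>0$ and let $\mu$ stay in a compact subset of $(0,\infty)$. As $h\to0$, the symbols converge uniformly on bounded frequency sets, by the explicit formulas. By (20), they converge uniformly everywhere. The limit of (19) says that $U=(V,V,0,0,0)$, where $V$ solves (12).

**Step 2: the speed of a minimizer.** Let $\psi$ be a minimizer. On the cylinder of circumference $2\pi/\sqrt K$, its total energy is $O(h^{1/2})$, and it solves (2) with $|\beta|\le1$. Elliptic estimates on unit balls give $\|\eta\|_\infty+\|\nabla\psi\|_\infty\to0$, and $\eta,\nabla\psi\in H^k$ for all $k$. Finite energy makes the phase periodic.

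So Step 1 applies, with $\|hU\|_\infty\to0$ and $\|U\|_2\le C$. Also $\int\eta\theta_x=q$, since both sides are small and agree modulo $2\pi$. If $\mu>0$, taking $L^2$ norms in (19) gives
$$1\le C(h+1/\mu)\|U\|_\infty. \tag{21}$$
Hence $\mu h\to0$.

Let $A_1,A_2$ be the $x$- and $y$-parts of $\int|\nabla\eta|^2/4\rho$, and let $B_1,B_2$ be those of $\int\rho|\nabla\theta|^2$. Let $N=\int\eta^2$. Criticality of $E_K-2\beta\mathcal P$ under scaling of $\theta$, of $x$ and of $\eta$ gives, respectively,
$$\begin{gathered}B_1+B_2=\beta q,\qquad A_1+B_1=A_2+B_2+N,\\ \int\eta|\nabla\theta|^2=(2+o(1))(A_1+A_2)+2N-2\beta q .\end{gathered}$$
So $\beta>0$ and $\beta\to1$. With $\mathcal S=E_K(\psi)-2\beta q$, we obtain
$$\mathcal S=2(A_1-B_2),\qquad N=\beta q+A_1-A_2-2B_2 .$$
Substituting these identities,
$$0\le\int(\theta_x-\beta\eta)^2=\tfrac52\mathcal S-A_2-2B_2-\mu hN+o(|\mathcal S|+A_2+B_2).$$
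Consequently
$$\big(\tfrac52+o(1)\big)\mathcal S\ge\mu hN+\tfrac12A_2+B_2 .$$

On the other hand, $E_K(\psi)\le\mathcal E(q)$ and (18) give
$$\mathcal S\le\big((1+o(1))\mu-\tfrac35+o(1)\big)hq .$$
Thus $\mathcal S$, $A_1$, $A_2$ and $B_2$ are $o(q)$, and $N\sim q$. Combining the last two inequalities,
$$\big(\tfrac32+o(1)\big)\mu\ge\tfrac32+o(1)+\frac{B_2}{hq}. \tag{22}$$

**Step 3: convergence to the line soliton.** Let $R=\max(1,\|U\|_\infty)$, so that $hR\to0$. Consider
$$\tilde U(z,y)=R^{-1}U(z/\sqrt R,\,y/R)$$
on the cylinder of circumference $2\pi R$, with Lebesgue measure. Then $\|\tilde U\|_\infty\le1$ and $\|\tilde U\|_2\le CR^{-1/4}$.

In the rescaled form of (19), the nonlinearity has $H^2$ norm at most $C\|\tilde U\|_{H^2}$, by the Moser product estimate. By (20), the rescaled symbol is at most $C\big(hR+(\xi^2+|j|)^{-1}\big)$ in the rescaled frequencies. Splitting at a large fixed frequency gives
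$$\|\tilde U\|_{H^2}\le C\|\tilde U\|_2+\tfrac12\|\tilde U\|_{H^2}.$$
If $R>1$, the Sobolev inequality yields $1=\|\tilde U\|_\infty\le CR^{-1/4}$. So $R$ is bounded, and $U$ is bounded in $H^2$.

By (21) and (22), $\mu$ is bounded, $\liminf\mu\ge1$, and $\|U\|_\infty\ge c>0$. After translation and extraction, $\mu\to\mu_0\ge1$ and $U\rightharpoonup(V,V,0,0,0)$, where $V\ne0$ solves (12) with parameter $\mu_0$.

The last two components of $U$ are $O(\sqrt h)$ in $L^2$. So $E_K(\psi)\le\frac83h^{3/2}$ and Theorem 5 give
$$\tfrac83\le2\int V^2\le\liminf\|U\|_2^2\le\limsup\|U\|_2^2\le\tfrac83 .$$
Hence $\mu_0=1$, and the convergence is strong in $L^2$. By (19) and (20), it is strong in $H^2$.

Now (22) gives $B_2=o(h^{5/2})$, that is, $\|U_3\|_2=o(\sqrt h)$. Since $\partial_yU_2=\sqrt{h/K}\,\partial_zU_3$, we get $V_y=0$. So $V=s^2=\operatorname{sech}^2z$, up to translation.

We have shown that, as $h\to0$, all minimizers satisfy $\mu\to1$ and, after translation, $U\to U_*=(s^2,s^2,0,0,0)$ in $H^2$.

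**Step 4: a uniform local analysis.** The neighbourhood in Proposition 4 is not uniform in $h$, so we analyse (19) near $(U_*,1)$.

The map $(U,\mu)\mapsto U-\mathcal M_{h,\mu}\mathcal N(U)$ is analytic on a fixed complex neighbourhood in $H^2\times\mathbb C$. It converges uniformly there as $h\to0$, since the estimates of Step 1 persist for complex $\mu$ near $1$. At $h=0$, its $U$-derivative at $(U_*,1)$ is a compact perturbation of the identity.

Kernel elements have the form $(v,v,0,0,0)$. On mode $0$, the equation is $-v''+4v-12s^2v=0$, so $v\in\mathbb R(s^2)'$. On mode $j\ne0$, we have $v=f_z$ with $f\in L^2$ and
$$\big(\ell_+(\ell_+-4)+3j^2\big)f=0,\qquad \ell_+=-\partial_z^2+4-6s^2 .$$
The spectrum of $\ell_+$ is $\{0,3\}\cup[4,\infty)$. So $|j|=1$ and $f$ is a multiple of $s'$. The kernel is therefore spanned by $(s^2)'$, $s''\cos y$ and $s''\sin y$.

Along the line solitons $\mu\operatorname{sech}^2(\sqrt\mu z)$, the critical eigenvalue of the fourth-order operator is $3-3\mu^2$, by scaling. It crosses zero transversally at $\mu=1$.

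Apply Lyapunov–Schmidt reduction, with projections that respect the reflections in $z$ and $y$ and the translations in $y$. After translating in $z$ and $y$, a nearby solution has kernel component $\varepsilon s''\cos y$. By uniqueness in the reduction, it is invariant under both reflections, and it is independent of $y$ if $\varepsilon=0$.

One scalar equation remains. It is odd in $\varepsilon$, so it reads $\varepsilon\,\Gamma_h(\varepsilon^2,\mu)=0$. Transversality gives $\partial_\mu\Gamma_0(0,1)\ne0$. Hence, in a neighbourhood independent of small $h$, the $y$-dependent solutions form a single branch, up to translations, parametrized by $e=\varepsilon^2>0$.

Along this branch, consider the scaled momentum
$$P_h(e)=\int U_1U_2=h^{-3/2}\mathcal P.$$
It is analytic on a fixed disc and converges uniformly to $P_0$ as $h\to0$.

For $h=0$ the branch is (13), and the parameter there agrees with $\varepsilon$ to first order. Thus $\alpha_\mu=1-e/4+O(e^2)$, and
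$$P_0(e)=\frac{\alpha_\mu^3}3+\frac1{\alpha_\mu}=\frac43+\frac{e^2}8+O(e^3).$$
So there is $e_1>0$ such that $P_h$ is strictly convex on $[0,e_1]$ for all small $h$.

Fix such an $h>0$. The solutions in part 3 of Proposition 4 converge to $u_b$. By elliptic regularity, their vectors $U$ converge in $H^2$ to that of $u_b$, which is close to $U_*$. So they lie on the branch, with $e\to0^+$, and their momenta exceed $q$. It follows that
$$P_h(0)=h^{-3/2}q,\qquad P_h'(0)\ge0.$$
By strict convexity, $P_h(e)>h^{-3/2}q$ for all $0<e\le e_1$.

By Step 3, a $y$-dependent minimizer would lie on this part of the branch for small $h$. But its momentum is exactly $q$. So every minimizer is independent of $y$, and (F1) concludes the proof. ∎

## 7. Proof of Theorem 1

If $K<K_*(b)$, then $u_b$ is not a minimizer, by Proposition 4. It remains to show that $u_b$ is the unique minimizer when $K\ge K_*(b)$, provided $K$ is small or $K\ge K_0$, for some $K_0<1$.

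Since $E_K$ is nondecreasing in $K$, Proposition 6 gives $b_1<1$ such that this holds for all $b\ge b_1$ and $K\ge K_*(b)$. If $K\le K_*(b_1)$, then $K\ge K_*(b)$ forces $b\ge b_1$. This settles large periods.

Theorem 2 settles $K\ge1$. Suppose that no $K_0<1$ works. Then there are $K_k\uparrow1$, numbers $b_k<b_1$ with $K_*(b_k)\le K_k$, and functions $\psi_k$ that are not solitons, such that
$$\mathcal P(\psi_k)=q_{b_k},\qquad E_{K_k}(\psi_k)\le\mathcal E(q_{b_k}).$$
We may assume $b_k\to b<1$. Since $E_1\le E_{K_k}/K_k$, the sequence is minimizing for $K=1$ and momentum $q_b$. By (F3) and Theorem 2, a subsequence converges to $u_b$ modulo symmetries. This contradicts part 2 of Proposition 4.

Finally, $L_*(c_p)\to\infty$ as $p\to0$, and $L_*(c_p)\to2\sqrt2\pi<L_0$ as $p\to\pi/2$. Applying the result at $L=L_*(c_p)$ gives $L_p=L_*(c_p)$, with uniqueness at that period, in both ranges. ∎
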